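\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Flat}{\operatorname{Flat}}
\newcommand{\Mix}{\operatorname{Mix}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\tW}{\widetilde W}
\newcommand{\tC}{\widetilde C}
\newcommand{\tc}{\widetilde c}

\title{A short proof of the geometric compactification of moduli spaces
of half-translation structures.}
\author{Claude}
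\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Résumé:} Nous donnons une preuve courte du théorème de Morzadec
selon lequel les structures mixtes compactifient, pour la topologie de Gromov
équivariante, l'espace des classes d'homothétie de structures de
demi-translation sur une surface fermée. Un plan hyperbolique fixé est écrasé
sur chacune des surfaces plates. Une dégénérescence devient ainsi une limite
simple de pseudo-distances sur ce plan, que l'on identifie par deux arguments
élémentaires.

\medskip
\noindent{\bf Abstract:} We give a short proof of Morzadec's theorem that mixed
structures compactify, for the equivariant Gromov topology, the space of
homothety classes of half-translation structures on a closed surface. One fixed
hyperbolic plane is collapsed onto each of the flat surfaces, along its vertical
and horizontal laminations. A degeneration then becomes a pointwise limit of
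pseudo-distances on this plane, which two elementary arguments suffice to
identify.\footnote{Keywords: half-translation surface, measured lamination,
mixed structure, tree-graded space, equivariant Gromov topology. AMS codes
57M50, 30F30, 30F60, 53C23.}

\section{Introduction.}

This paper gives a new and short description of how half-translation structures
degenerate. Let $\Sigma$ be a closed, connected, orientable surface of genus at
least $2$. Thurston compactified its Teichmüller space by measured laminations
\cite{FLP}, and Bestvina and Paulin obtained the same boundary from limits of
metric spaces (see \cite{Pau}). The space $\Flat(\Sigma)$ of isotopy classes of
half-translation structures, that is, of the flat metrics defined by holomorphic
quadratic differentials, has a parallel history. Duchin, Leininger and Rafi
\cite{DLR} found the limits of the length spectra, and Morzadec \cite{Mor} found
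the limits of the universal covers themselves. It is Morzadec's theorem that we
prove again.

\medskip
Fix a hyperbolic metric, so that $\Sigma=\Gamma\backslash\HH$. A
\emph{multicurve} $C$ is a possibly empty union of disjoint simple closed
geodesics, and $\tC$ is its preimage in $\HH$. The \emph{regions} of $C$ are the
components $W$ of $\Sigma-C$. Their lifts $\tW$, the components of $\HH-\tC$,
are convex.

\begin{defi}\label{def}
Choose a multicurve $C$ and a weight $t_c\geq0$ for each of its components $c$.
To each region $W$ attach one of the following, and hence to each lift $\tW$ a
\emph{piece} $X_{\tW}$ on which the stabilizer of $\tW$ acts:
\begin{itemize}
\item nothing, and $X_{\tW}$ is a point;
\item a measured lamination $\nu_W$ filling $W$, and $X_{\tW}$ is its dual
$\RR$-tree;
\item a half-translation structure on $W$ extending over the punctures, where
the angle $\pi$ is allowed, and $X_{\tW}$ is its completed universal cover.
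\end{itemize}
Each boundary line $\tc$ of $\tW$ determines a point of $X_{\tW}$ fixed by the
stabilizer of $\tc$: the class of the points close to $\tc$ in a tree, a lifted
puncture in a flat piece. For every line $\tc$ of $\tC$, join the two points so
determined by an \emph{edge} of length $t_c$. The result is a $\CAT(0)$ space
$X$ with an isometric action of $\Gamma$. It is called a \emph{mixed structure}
if it is not a point.
\end{defi}

These are the spaces of \cite{Mor}, with one correction. A pair of pants whose
three weights vanish is excluded there, and has to be allowed for compactness to
hold (Remark \ref{pants}). Whether or not one completes the trees affects
neither the topology nor the lengths defined below.

Let $\Mix(\Sigma)\supset\Flat(\Sigma)$ be the set of mixed structures up to
equivariant isometry. For finite sets $K\subset X$, $P\subset\Gamma$ and for
$\varepsilon>0$, let $\V(X,K,P,\varepsilon)$ consist of the $X'$ admitting a map
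$f:K\to X'$ such that
$$|d(f(x),\gamma f(y))-d(x,\gamma y)|<\varepsilon
\qquad(x,y\in K,\ \gamma\in P).$$
These sets form a basis of neighborhoods of $X$ for the \emph{equivariant Gromov
topology}. Put $\ell_X(\gamma)=\inf_{x\in X}d(x,\gamma x)$. We write
$\PP\Flat(\Sigma)$, $\PP\Mix(\Sigma)$ and $\PP\RR^\Gamma$ for the quotients by
scaling of $\Flat(\Sigma)$, $\Mix(\Sigma)$ and $[0,\infty[^{\,\Gamma}-\{0\}$.

\begin{theo}[Morzadec]\label{th1}
The space $\PP\Mix(\Sigma)$ is compact and metrizable, and contains
$\PP\Flat(\Sigma)$ as a dense open subset. The mapping class group acts on it by
homeomorphisms extending its action on $\PP\Flat(\Sigma)$.
\end{theo}

\begin{theo}[Morzadec]\label{th2}
The map $[X]\mapsto[\ell_X]$ from $\PP\Mix(\Sigma)$ to $\PP\RR^\Gamma$ is an
equivariant homeomorphism onto its image.
\end{theo}

The original proof has to locate the limit inside an ultralimit which is in
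general much larger. It uses subsurfaces with flat geodesic boundary, estimates
on translation axes, Skora's theorem, a local reconstruction of the flat pieces,
and a slit construction for density. All of this is avoided here by
parametrizing every flat surface by the same plane $\HH$. The limit is then
parametrized too, and two short arguments identify it. One inequality (Lemma
\ref{defect}) shows that the limit distance is additive along hyperbolic
segments wherever the limit laminations do not cross; this yields both the tree
pieces and the way the pieces are glued. Where they cross, Euclidean squares
survive in the limit, and this forces the flat piece to embed isometrically
(Lemma \ref{flat}). Density is a special case of the same computation.

We use no statement of \cite{Mor}, nor the description of the limits of length
spectra in \cite{DLR}. The results we quote are listed in Section
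\ref{background}, and none of them is about degenerating flat surfaces. As in
\cite{Mor}, the length rigidity theorem of \cite{DLR} serves to distinguish two
flat pieces.

Several ingredients come from earlier work. The collapsing map is Thurston's
(see \cite[Ch.~6]{CB}); its image in a product of two trees is Guirardel's core
\cite{Gui}, whose four-quadrant criterion we use twice. Averaging over
directions, and following the limit laminations in all directions at once, are
ideas of \cite{DLR}. The use of ultralimits follows \cite{Mor}, and Lemma
\ref{length} is close to Morzadec's observation that $[x,\gamma x]$ meets an
axis of $\gamma$. Pairs of laminations were related to mixed structures by
Ouyang \cite{Ouy}, by Martone, Ouyang and Tamburelli \cite{MOT}, and by Burger,
Iozzi, Parreau and Pozzetti \cite{BIPP}, who embed the associated tree-graded
space in a product of trees isometrically for the $\ell^1$ metric. Here it is
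the $\CAT(0)$ metric that must pass to the limit. Pseudo-distances on $\HH$ dual
to general geodesic currents are studied in \cite{DM}.

\medskip
Section \ref{background} collects the background, and Section \ref{collapsing}
constructs the collapsing map. Section \ref{limits} identifies the limit of a
sequence of flat surfaces, and Section \ref{mixed} deduces the two theorems.

\section{Notation and classical results.}\label{background}

\subsection{Measured laminations.}

We refer to \cite{Bon,CB,FLP} and \cite[Ch.~11]{Kap}. A measured lamination is
seen as a $\Gamma$-invariant Radon measure on the space of geodesics of $\HH$,
such that no two geodesics of its support (its \emph{leaves}) cross. The space
$\ML$ of these measures is metrizable for the weak-$*$ topology. The
intersection number $i$ is continuous, and $i(\lambda,\mu)>0$ exactly when
$\lambda$ and $\mu$ cross. Let $\|\lambda\|$ be the intersection number with a
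fixed finite family of simple closed geodesics cutting $\Sigma$ into disks. It
vanishes only at $0$, and its sublevel sets are compact.

We denote by $\lambda[x,y]$ the mass of the leaves meeting the segment $[x,y]$.
Then $\lambda[x,\gamma^kx]/k$ tends to $i(\lambda,\gamma)$ for $x$ on no atom.
Let $\ML(W)$ be the set of laminations with compact support in a region $W$. If
$\lambda\in\ML(W)$ has no atom, its \emph{dual tree} is the metric quotient of
$\tW$ for the pseudo-distance $\lambda[x,y]$. A nonzero $\lambda\in\ML(W)$
\emph{fills} $W$ if it crosses every simple closed geodesic of $W$.

\begin{itemize}
\item[(L1)] If $\lambda$ fills $W$, it is minimal and has no atom. It crosses
every closed geodesic meeting $W$, and every nonzero element of $\ML(W)$ whose
support differs from its own.
\item[(L2)] A lamination $\lambda$ that does not cross $C$ is a sum of weighted
components of $C$ and of laminations $\lambda_W\in\ML(W)$. We then call $C$
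\emph{adapted} to $\lambda$ if each $\lambda_W$ is zero or fills $W$. Every
$\lambda$ has an adapted multicurve. The filled regions do not depend on it:
they are the supporting subsurfaces of the minimal components that are not
closed leaves.
\item[(L3)] An element of $\ML(W)$ is determined by its intersection numbers
with the simple closed geodesics of $W$, and their multiples are dense in
$\ML(W)$. The laminations filling $\Sigma$ are dense in $\ML$.
\end{itemize}

Let $\N(\lambda)$ be the set of simple closed geodesics $c$ with
$i(\lambda,c)=0$.

\begin{lemm}\label{adapted}
A multicurve adapted to $\lambda$ is adapted to every $\lambda'\leq\lambda$. It
is also adapted to every $\lambda'$ with $\N(\lambda')=\N(\lambda)$, and then
$\lambda$ and $\lambda'$ fill the same regions.
\end{lemm}

\begin{proof}
The first assertion follows from minimality. For the second, $C$ is adapted to
$\lambda$ if and only if its components are in $\N(\lambda)$ and, in each
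region, either all or none of the simple closed geodesics are in $\N(\lambda)$.
The filled regions are those containing one that is not.
\end{proof}

\subsection{Quadratic differentials.}

We refer to \cite{Str}, \cite{Lev} and \cite[\S2]{DLR}. Let $q$ be a nonzero
quadratic differential on a region $W$, holomorphic for some complex structure
of finite type, with at most simple poles at the punctures. Its completed
universal cover $(X_q,d)$ is $\CAT(0)$. The \emph{singular points}, namely the
cone points and the lifted punctures, form a uniformly discrete set. Put
$$h_\theta(x,y)=\int_{[x,y]}\big|\operatorname{Re}(e^{-i\theta}\sqrt q)\big|,
\qquad h=h_0,\qquad v=h_{\pi/2}.$$
A geodesic is a finite union of Euclidean segments, so that
\begin{gather}
\max(h,v)\leq d\leq h+v,\label{hv}\\
d=\frac12\int_0^\pi h_\theta\,d\theta,\qquad
|\sin(\theta_1-\theta_2)|\,h_\theta\leq h_{\theta_1}+h_{\theta_2}.\label{crofton}
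\end{gather}
Each $h_\theta$ is a pseudo-distance, additive along geodesics, whose metric
quotient $T_\theta$ is an $\RR$-tree. Its classes are the leaves of a foliation,
called vertical for $h$ and horizontal for $v$. Apart from the countably many
that contain a singular point, they are geodesic lines, called \emph{regular
leaves}.

\begin{itemize}
\item[(Q1)] Straightening the regular leaves gives a lamination
$\alpha_q^\theta\in\ML(W)$ with dual tree $T_\theta$, in which a leaf and its
straightening define the same point. Two regular leaves cross if and only if
their straightenings do. For a closed geodesic $c$ of $\Sigma$, the number
$i(\alpha^\theta_q,c)$ is the $h_\theta$-length of a flat geodesic
representative of $c\cap W$, which is a closed curve or a union of arcs between
punctures. Moreover
$i(\alpha_q^\theta,\alpha_q^{\theta'})=|\sin(\theta-\theta')|\Area(q)$, and
$\alpha^\theta_q$ fills $W$ for all but countably many $\theta$.
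\item[(Q2)] \cite{GM} If $\lambda$ and $\mu$ fill $W$ and cross, there is a
unique $q$, up to isotopy, with $\alpha_q^0=\lambda$ and $\alpha_q^{\pi/2}=\mu$.
\item[(Q3)] \cite[Thm.~1]{DLR} A half-translation structure of area $1$ on $W$
is determined by the lengths of the simple closed curves.
\end{itemize}

We call $q$ \emph{admissible} if $\alpha^0_q$ and $\alpha_q^{\pi/2}$ both fill
$W$. By (Q1), all but countably many rotations of any $q$ are admissible.

\subsection{Ultralimits.}

Let $\omega$ be a non principal ultrafilter on $\mathbb N$. The ultralimit of a
sequence of pointed $\CAT(0)$ spaces is a complete $\CAT(0)$ space, whose
geodesic segments are the ultralimits of geodesic segments. Isometric actions of
$\Gamma$ pass to the limit when each element moves the base points a bounded
amount (see \cite[Ch.~I.5 and II.3]{BH}).

\section{Collapsing the hyperbolic plane onto a flat surface.}\label{collapsing}

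Let $q$ be admissible on $W$, and put $\lambda=\alpha_q^0$ and
$\mu=\alpha_q^{\pi/2}$.

\begin{lemm}\label{collapse}
There is a continuous equivariant surjection $\phi_q:\tW\to X_q$ such that
$$h(\phi_qx,\phi_qy)=\lambda[x,y],\qquad v(\phi_qx,\phi_qy)=\mu[x,y].$$
\end{lemm}

\begin{proof}
Both $\tW$ and $X_q$ map continuously and equivariantly to
$T_0\times T_{\pi/2}$. By \eqref{hv}, the second map is a bi-Lipschitz
embedding, and its image is closed since $X_q$ is complete. By (Q1), the
crossing points of vertical and horizontal regular leaves have the same images
as the crossing points of their straightenings. The former are dense in $X_q$.
The latter are dense in the set $I$ of points lying on a leaf of $\lambda$ and
on a leaf of $\mu$.

Every $x\in\tW$ has the same image as some point of $I$: move $x$ until it first
hits a leaf of one lamination, then along that leaf until it first hits the
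other lamination, which happens by minimality. Hence $\tW$ maps into the image
of $X_q$. This defines $\phi_q$, and its image is dense. As $\phi_q$ is constant
near each boundary line of $\tW$, its image projects to a compact subset of the
filled-in surface. So $\phi_q$ is onto.
\end{proof}

For $y\in[x,z]\subset\HH$, let $E(x,y,z)$ be the set of ordered pairs of
geodesics that cross or share an endpoint, such that one of them meets $[x,y]$
and the other meets $[y,z]$. This set is compact.

\begin{lemm}\label{defect}
Assume that $W=\Sigma$, and put $\rho(x,y)=d(\phi_qx,\phi_qy)$. If $y\in[x,z]$,
then
$$\rho(x,y)+\rho(y,z)-\rho(x,z)\leq
4\sqrt{(\lambda\otimes\mu)\big(E(x,y,z)\big)}.$$
\end{lemm}

\begin{proof}
Since $\phi_q$ is onto, there is $w\in\HH$ such that $\phi_qw$ lies on
$[\phi_qx,\phi_qz]$ and $\lambda[x,w]+\mu[x,w]=\lambda[x,y]+\mu[x,y]$. Up to
exchanging the roles of $\lambda$ and $\mu$,
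$$r=\lambda[x,w]-\lambda[x,y]=\mu[x,y]-\mu[x,w]\geq0.$$
In both trees, the images of $y$ and $w$ lie between those of $x$ and $z$, at
distance $r$ from each other. Thus $d(\phi_qy,\phi_qw)\leq2r$, and the left hand
side of the inequality is at most $4r$.

The order is $x,y,w,z$ in $T_0$ and $x,w,y,z$ in $T_{\pi/2}$. So a set of leaves
of $\lambda$ of mass $r$ separates $\{x,y\}$ from $\{w,z\}$, and a set of leaves
of $\mu$ of mass $r$ separates $\{x,w\}$ from $\{y,z\}$. Each leaf of the first
set crosses each leaf of the second, because two disjoint lines cut the plane
into three parts only. All these pairs belong to $E(x,y,z)$, whose mass is
therefore at least $r^2$.
\end{proof}

\section{Limits of sequences of half-translation structures.}\label{limits}

Throughout this section, $(q_n)$ is a sequence of admissible differentials on
$\Sigma$, and we assume that:
\begin{itemize}
\item the pairs $(\lambda_n,\mu_n)=(\alpha^0_{q_n},\alpha^{\pi/2}_{q_n})$
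converge to a pair $(\lambda,\mu)\neq(0,0)$;
\item a multicurve $C$ is adapted to both $\lambda$ and $\mu$.
\end{itemize}
We call a region $W$ of $C$ \emph{flat} if $\lambda_W$ and $\mu_W$ cross.

Fix $\omega$ and $o\in\HH$, and let $Y=\lim_\omega(X_{q_n},\phi_{q_n}o)$. The
numbers $\lambda_n[x,y]$ and $\mu_n[x,y]$ are bounded for fixed $x,y$. Hence
$\psi(x)=(\phi_{q_n}x)_n$ defines an equivariant map $\psi:\HH\to Y$. Our aim is
to compute
$$\rho(x,y)=d(\psi x,\psi y)=\lim_\omega d(\phi_{q_n}x,\phi_{q_n}y).$$
The pseudo-distances $h$ and $v$ pass to $Y$. They still satisfy \eqref{hv}, are
additive along geodesics, and have trees as quotients. In particular:
\begin{itemize}
\item[(T)] if $h(a,u)=h(a,u')=s$ and $h(u,b)=h(u',b)=h(a,b)-s$, then
$h(u,u')=0$; and likewise for $v$.
\end{itemize}
If $x,y\notin\tC$, the geodesics through $x$ or $y$ have zero mass for $\lambda$
and $\mu$. Weak-$*$ convergence then gives
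\begin{gather}
h(\psi x,\psi y)=\lambda[x,y],\qquad v(\psi x,\psi y)=\mu[x,y],\label{limhv}\\
\max(\lambda[x,y],\mu[x,y])\leq\rho(x,y)\leq\lambda[x,y]+\mu[x,y].\label{squeeze}
\end{gather}

\subsection{Cutting along the multicurve.}

Choose $\delta>0$ such that the $\delta$-neighborhood of $C$ is a union of
disjoint embedded annuli, missing all the $\lambda_W$ and $\mu_W$. Each line of
$\tC$ cuts its $\delta$-neighborhood into two \emph{half-collars}. By
\eqref{squeeze}, $\psi$ is constant on each half-collar. Let $t_c$ be the
distance between the images of the two half-collars of a lift of $c$.

\begin{lemm}\label{additive}
Let $y\in[x,z]$ belong to $\tW$. Assume that $W$ is not flat, or that one of
$[x,y]\cap\tW$ and $[y,z]\cap\tW$ lies in a half-collar. Then
$\rho(x,z)=\rho(x,y)+\rho(y,z)$.
\end{lemm}

\begin{proof}
Since $E=E(x,y,z)$ is compact, we have
$\limsup(\lambda_n\otimes\mu_n)(E)\leq(\lambda\otimes\mu)(E)$. By Lemma
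\ref{defect}, it suffices to show that the right hand side is zero.

Let $(l,m)\in E$ consist of a leaf of $\lambda$ and a leaf of $\mu$. They are at
distance zero from each other. By the choice of $\delta$, either they are the
same line of $\tC$, or they lie in the same lifted region. This line or region
is convex and meets both $[x,y]$ and $[y,z]$, so it contains $y$. Thus $l$ and
$m$ lie in $\tW$. Under the second assumption this is impossible, as they avoid
the half-collars.

If $W$ is not flat, then $l$ and $m$ do not cross, so they share an endpoint.
The leaves of $\mu_W$ that meet $[x,z]$ and have a given endpoint all meet
arbitrarily short segments. Since $\mu_W$ has no atom and $\Sigma$ is compact,
the $\mu_W$-mass of a segment tends to zero uniformly with its length. So these
leaves have zero mass, and Fubini's theorem concludes.
\end{proof}

Let $x,z\notin\tC$, and let $\tc_1,\dots,\tc_k$ be the lines of $\tC$ crossed by
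$[x,z]$, in this order. Choose $y_i^-$ and $y_i^+$ on $[x,z]$, in the
half-collars just before and just after $\tc_i$, and put $y_0^+=x$,
$y_{k+1}^-=z$. Applying Lemma \ref{additive} at $y_1^-,y_1^+,y_2^-,\dots$ in
turn, we get
\begin{equation}\label{sum}
\rho(x,z)=\sum_{i=0}^k\rho(y_i^+,y_{i+1}^-)+\sum_{i=1}^kt_{c_i}.
\end{equation}
It remains to compute $\rho$ on each lifted region.

\subsection{Case of a region that is not flat.}

\begin{lemm}\label{tree}
If $W$ is not flat, there is $\nu_W\in\ML(W)$ such that $\rho(x,y)=\nu_W[x,y]$
on $\tW$. It is zero if $\lambda_W=\mu_W=0$, and fills $W$ otherwise.
\end{lemm}

\begin{proof}
The first case follows from \eqref{squeeze}. Otherwise, by (L1),
$\lambda_W+\mu_W$ is a lamination filling $W$, with support $\Lambda$ say. On
any segment of $\tW$, the function $\rho$ is additive by Lemma \ref{additive},
and bounded by the mass for $\lambda_W+\mu_W$. So it defines a measure on the
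segment, carried by the leaves of $\Lambda$. Two points of a leaf are at
$\rho$-distance zero, hence these measures are invariant under sliding along the
leaves. They form an invariant transverse measure $\nu_W$ on $\Lambda$, whose
support is all of $\Lambda$ by the lower bound in \eqref{squeeze}.
\end{proof}

\subsection{Case of a flat region.}

\begin{lemm}\label{flat}
If $W$ is flat, and $q$ is the differential associated with $(\lambda_W,\mu_W)$
by {\rm(Q2)}, then $\rho(x,y)=d(\phi_qx,\phi_qy)$ on $\tW$.
\end{lemm}

\begin{proof}
By Lemma \ref{collapse}, \eqref{limhv} and \eqref{hv}, the formula
$j(\phi_qx)=\psi x$ defines a bi-Lipschitz embedding $j:X_q\to Y$ that preserves
$h$ and $v$. Its image $Z$ is complete, hence closed. We must show that $j$ is
isometric.

\medskip\noindent
{\bf Step 1.} \emph{Every non singular point $p$ has a neighborhood that $j$
maps isometrically onto a neighborhood of $j(p)$ in $Y$.}

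Let $R\subset X_q$ be a small Euclidean square centered at $p$, with horizontal
and vertical sides. Denote its corners by $a_{kl}$, where $k\in\{0,1\}$ indicates
the abscissa and $l\in\{0,1\}$ the ordinate. Represent $j(a_{kl})$ by points
$a_{kl}^n\in X_{q_n}$. Along $\omega$, the numbers $h(a^n_{k0},a^n_{k1})$ tend to
zero, while $h(a^n_{00},a^n_{10})$ tends to the side length of $R$. So for
$\omega$-almost all $n$ there are two regular vertical leaves $V_0^n,V_1^n$,
each separating $\{a^n_{00},a^n_{01}\}$ from $\{a^n_{10},a^n_{11}\}$, with
$\lim_\omega h(V_k^n,a^n_{kl})=0$. Choose regular horizontal leaves
$H_0^n,H_1^n$ in the same way.

Each $V^n_k$ meets each $H^n_l$, since together they separate the four points
from one another. The four leaves thus bound a quadrilateral $R_n$ with four
right angles. By the Gauss--Bonnet formula it contains no cone point, so it is a
Euclidean rectangle. By \eqref{hv}, the distance from its corner
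$V_k^n\cap H_l^n$ to $a^n_{kl}$ tends to zero along $\omega$.

Hence $R'=\lim_\omega R_n$ is a Euclidean square with corners $j(a_{kl})$, on
which $h$ and $v$ are the differences of the coordinates. It is a neighborhood
of its center in $Y$, because $R_n$ contains a ball of $X_{q_n}$ of fixed radius
around its center. Finally, let $u\in R$, and let $u'\in R'$ have the same
coordinates. By (T), applied to $h$ and to $v$ with $a=j(a_{00})$ and
$b=j(a_{11})$, we have $j(u)=u'$.

\medskip\noindent
{\bf Step 2.} \emph{The set $Z$ is convex in $Y$.}

Let $a,b\in X_q$ and $z\in[j(a),j(b)]$. Choose $w\in[a,b]$ with
$h(a,w)=h(j(a),z)$. Unless this number belongs to a countable set, depending
only on $a$ and $b$, the vertical leaf through $w$ is regular. Assume that it
is. By (T) we have $h(j(w),z)=0$, so $h$ vanishes on the segment
$\tau=[j(w),z]$. Every point of $\tau\cap Z$ is therefore the image of a point
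of this regular leaf. By Step 1, $\tau\cap Z$ is open in $\tau$. It is also
closed and non empty, so $z\in Z$.

The same argument applies to $v$. On any non trivial subsegment of
$[j(a),j(b)]$, one of the continuous functions $h(j(a),\cdot)$ and
$v(j(a),\cdot)$ is not constant, and so takes uncountably many values. Thus $Z$
contains a dense subset of $[j(a),j(b)]$, hence all of it.

\medskip\noindent
{\bf Step 3.} A compact arc of $X_q$ contains finitely many singular points, so
$j$ preserves its length by Step 1. Applied to $[a,b]$, this gives
$d(j(a),j(b))\leq d(a,b)$. Applied to $j^{-1}[j(a),j(b)]$, which is an arc from
$a$ to $b$ by Step 2, it gives the reverse inequality.
\end{proof}

\section{The space of mixed structures.}\label{mixed}

A \emph{frame} of a mixed structure $X$ is the choice, for each region $W$
carrying a half-translation structure, of an admissible differential $q_W$ that
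induces it. Given a frame, put
$$\nu_X=\sum_ct_c\,c+\sum_W\nu_W,\qquad
\lambda_X=\nu_X+\sum_W\alpha^0_{q_W},\qquad
\mu_X=\sum_W\alpha^{\pi/2}_{q_W}.$$
The multicurve $C$ of $X$ is adapted to $\lambda_X$ and $\mu_X$, and
$\lambda_X\neq0$. Define an equivariant map $\phi_X:\HH-\tC\to X$ on each $\tW$
as the constant map, the projection to the dual tree, or $\phi_{q_W}$. It maps
$\tW$ continuously onto $X_{\tW}$. The image of a half-collar of $\tc$ is a
single point, fixed by the stabilizer of $\tc$, and is the point at which the
edge is attached. Therefore
$$\rho_X(x,y)=d(\phi_Xx,\phi_Xy)$$
satisfies \eqref{sum}. Summing over the regions, it also satisfies
\eqref{squeeze} for the pair $(\lambda_X,\mu_X)$.

\begin{prop}\label{limit}
In the setting of Section \ref{limits}, we have $\rho=\rho_X$ off $\tC$, for a
framed mixed structure $X$ built on $C$ whose flat pieces correspond to the flat
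regions. If $(\lambda,\mu)=(\lambda_{X'},\mu_{X'})$ for a framed mixed structure
$X'$ built on $C$, then $X=X'$, with the same frame.
\end{prop}

\begin{proof}
Define $X$ by the weights $t_c$, the laminations of Lemma \ref{tree} and the
differentials of Lemma \ref{flat}. Then $\rho$ and $\rho_X$ agree on each lifted
region and both satisfy \eqref{sum}, so they are equal. By \eqref{squeeze}, $X$
is not a point. In the second case, the differentials are those of $X'$ by (Q2).
Moreover $\mu$ vanishes outside the flat regions, so \eqref{squeeze} shows that
the weights and the laminations are those of $X'$.
\end{proof}

Fix a countable, dense, $\Gamma$-invariant set $D\subset\HH$ that meets no lift
of a closed geodesic. All the $\rho_X$ are defined on $D\times D$.

\begin{lemm}\label{criterion}
If $X_n$ and $X$ are framed mixed structures and $\rho_{X_n}\to\rho_X$ pointwise
on $D\times D$, then $X_n\to X$ in $\Mix(\Sigma)$.
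\end{lemm}

\begin{proof}
For any $\omega$, the map $\phi_Xx\mapsto(\phi_{X_n}x)_n$ is an equivariant
isometric embedding of $\phi_X(D)$ into $\lim_\omega X_n$. It extends by
continuity to the union $A$ of the pieces. Extend it to $X$ by sending each edge
to the geodesic joining the images of its ends. Any two points of $X$ lie on a
segment with ends in $A$. The points of $A$ on this segment keep their mutual
distances, so their images are aligned, and the extension is isometric. It is
equivariant by uniqueness of geodesics. Hence each $\V(X,K,P,\varepsilon)$
contains $X_n$ for $\omega$-almost all $n$. Since $\omega$ is arbitrary, it does
for all large $n$.
\end{proof}

\begin{prop}\label{dense}
For every framed mixed structure $X$, there are admissible differentials $q_n$
on $\Sigma$ such that
$(\alpha^0_{q_n},\alpha^{\pi/2}_{q_n})\to(\lambda_X,\mu_X)$ and
$\rho_{X_{q_n}}\to\rho_X$ pointwise on $D\times D$. In particular,
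$\Flat(\Sigma)$ is dense in $\Mix(\Sigma)$.
\end{prop}

\begin{proof}
By (L3), choose $\lambda_n\to\lambda_X$ filling $\Sigma$. The laminations
crossing $\lambda_n$ form an open set, which is dense because it contains the
weighted simple closed geodesics. So we can choose $\mu_n\to\mu_X$ filling
$\Sigma$ and crossing $\lambda_n$. Let $q_n$ be given by (Q2). By Proposition
\ref{limit}, $\lim_\omega\rho_{X_{q_n}}=\rho_X$ for every $\omega$. The last
assertion follows from Lemma \ref{criterion}.
\end{proof}

Next we show that a generic rotation puts any sequence in the setting of Section
\ref{limits}.

\begin{prop}\label{compact}
Every sequence $(X_n)$ in $\Mix(\Sigma)$ has a subsequence that converges, after
rescaling, to some $X\in\Mix(\Sigma)$. If no $X_n$ is in $\Flat(\Sigma)$, one
can take $X\notin\Flat(\Sigma)$.
\end{prop}

\begin{proof}
Frame each $X_n$, and let $\alpha_n^\theta$ be the sum of the
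$\alpha^\theta_{q_W}$ over its flat regions. Rescale so that
$\|\nu_{X_n}\|+\|\alpha_n^0\|+\|\alpha_n^{\pi/2}\|=1$. By \eqref{crofton} and
(Q1), for every simple closed geodesic $c$,
\begin{equation}\label{sine}
|\sin(\theta_1-\theta_2)|\;i(\alpha_n^\theta,c)\leq
i(\alpha_n^{\theta_1},c)+i(\alpha_n^{\theta_2},c).
\end{equation}
In particular $\|\alpha_n^\theta\|\leq1$. Fix $\omega$. The limits
$\alpha^\theta=\lim_\omega\alpha_n^\theta$ and $\nu=\lim_\omega\nu_{X_n}$ exist,
and the $\alpha^\theta$ satisfy \eqref{sine}. So each function
$\theta\mapsto i(\alpha^\theta,c)$ is identically zero, or vanishes at most once
modulo $\pi$.

There are countably many $c$ and $n$. Hence we can choose $\theta$ such that
$\N(\alpha^\theta)=\N(\alpha^{\theta+\pi/2})$, and such that all the frames stay
admissible when rotated by $\theta$. With the rotated frames,
$$\lim_\omega(\lambda_{X_n},\mu_{X_n})=
(\nu+\alpha^\theta,\ \alpha^{\theta+\pi/2})=:(\lambda,\mu).$$
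This pair is nonzero, by \eqref{sine} and the normalization. Let $C$ be adapted
to $\lambda$. By Lemma \ref{adapted}, it is adapted to $\alpha^\theta$, and then
to $\mu$.

Pass to a subsequence along which $(\lambda_{X_n},\mu_{X_n})\to(\lambda,\mu)$.
By \eqref{squeeze}, we may also assume that $\rho_{X_n}$ converges pointwise on
$D\times D$. The space $\ML^2\times\RR^{D\times D}$ is metrizable. So
Proposition \ref{dense} provides a sequence of admissible differentials on
$\Sigma$ whose laminations and pseudo-distances have these same limits. By
Proposition \ref{limit}, $\lim\rho_{X_n}=\rho_X$ for some $X$, and $X_n\to X$ by
Lemma \ref{criterion}.

If $X_n\notin\Flat(\Sigma)$, then its multicurve is not empty or $X_n$ is a
tree. In both cases some lamination $\xi_n$ with $\|\xi_n\|=1$ crosses neither
$\lambda_{X_n}$ nor $\mu_{X_n}$. An accumulation point of $(\xi_n)$ crosses
neither $\lambda$ nor $\mu$. By (L1), $\Sigma$ is then not a flat region. So $X$
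is a tree or some non trivial element of $\Gamma$ fixes a point of $X$, and
$X\notin\Flat(\Sigma)$.
\end{proof}

We now turn to translation lengths.

\begin{lemm}\label{length}
For all $X\in\Mix(\Sigma)$, $x\in X$ and $\gamma\in\Gamma$,
$$\ell_X(\gamma)=\lim_{k\to\infty}\frac{d(x,\gamma^kx)}k
=d(x,\gamma^2x)-d(x,\gamma x).$$
In particular, $X\mapsto\ell_X(\gamma)$ is continuous.
\end{lemm}

\begin{proof}
The first equality holds in any $\CAT(0)$ space. Indeed, the limit does not
depend on $x$, so it is at most $\ell_X(\gamma)$. Conversely, $\gamma$ moves the
midpoint of $[x,\gamma x]$ by at most $d(x,\gamma^2x)/2$, so that
$\ell_X(\gamma)\leq2^{-k}\ell_X(\gamma^{2^k})$ for all $k$.

For the second, it suffices to show that $k\mapsto d(x,\gamma^kx)$ is affine on
$k\geq1$. This property passes to limits in the Gromov topology, so by
Proposition \ref{dense} we may assume that $X=X_q$, with $q$ a differential on
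$\Sigma$. Let $\gamma\neq e$. For almost every $\theta$, the lamination
$\alpha^\theta_q$ fills $\Sigma$, so $\gamma$ has an axis in $T_\theta$. Then
$h_\theta(x,\gamma^kx)$ equals $k\,i(\alpha^\theta_q,\gamma)$ plus twice the
distance from the image of $x$ to that axis. Integrating with \eqref{crofton}
gives the claim.

Consequently $|\ell_{X'}(\gamma)-\ell_X(\gamma)|<2\varepsilon$ for all
$X'\in\V(X,\{x\},\{\gamma,\gamma^2\},\varepsilon)$.
\end{proof}

\begin{lemm}\label{injective}
The function $\ell_X$ is not zero. It determines the regions whose pieces are
not points, the structures they carry, and the weighted multicurve
$\sum t_c\,c$. Hence it determines $X$.
\end{lemm}

\begin{proof}
Frame $X$. By \eqref{squeeze} and Lemma \ref{length},
$$i(\lambda_X,\gamma)\leq\ell_X(\gamma)\leq i(\lambda_X,\gamma)+i(\mu_X,\gamma).$$
So $\ell_X\neq0$. By (L1), $i(\mu_X,\gamma)$ vanishes whenever
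$i(\lambda_X,\gamma)$ does, so $\ell_X$ determines $\N(\lambda_X)$. Now let
$\ell_X=\ell_{X'}$. By Lemma \ref{adapted} and (L2), $\lambda_X$ and
$\lambda_{X'}$ fill the same regions, and these are the regions whose pieces are
not points.

Let $W$ be one of them. By Lemma \ref{length}, the curves of $W$ have the same
lengths in $X$ as in the piece $X_{\tW}$. These lengths extend to a continuous
homogeneous function $L$ on $\ML(W)$, namely
$$L=i(\nu_W,\cdot)\qquad\text{or}\qquad
L=\frac12\int_0^\pi i(\alpha_{q_W}^\theta,\cdot)\,d\theta.$$
By (L3), $L$ is the same for $X$ and $X'$. The first function vanishes at
$\nu_W$, whereas the second vanishes only at $0$, by (L1) and (Q1). So the two
pieces have the same type. If they are trees, the laminations agree by (L3). If
they are given by $q$ and $q'$, then $L(\alpha^\theta_q)=\Area(q)$ by (Q1), and
likewise for $q'$, whence
$$\pi\Area(q)=\frac12\int_0^\pi\!\!\int_0^\pi
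i(\alpha_q^\theta,\alpha_{q'}^{\theta'})\,d\theta\,d\theta'=\pi\Area(q').$$
So the two half-translation structures agree by (Q3).

Give $X$ and $X'$ the same frame. By \eqref{sum}, $\rho_X-\rho_{X'}$ is the
difference of the masses for the two weighted multicurves. By Lemma
\ref{length}, these have the same intersection numbers with all closed curves,
so they are equal. Thus the data of $X$ and $X'$ differ only by curves of weight
zero with point pieces on both sides, and such curves do not change the space.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
By Lemmas \ref{length} and \ref{injective}, the map $[X]\mapsto[\ell_X]$ is well
defined, continuous and injective. Its target is Hausdorff and second countable.
By Proposition \ref{compact}, every closed subset of $\PP\Mix(\Sigma)$ is
sequentially compact. So its image is sequentially compact, hence compact, hence
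closed. The map is therefore a homeomorphism onto its image, which is compact,
Hausdorff and second countable, hence metrizable.

The subset $\PP\Flat(\Sigma)$ is dense by Proposition \ref{dense}. Its
complement is sequentially compact by the last assertion of Proposition
\ref{compact}, hence closed.

Finally, a mapping class acts by precomposing the actions of $\Gamma$ with an
automorphism that represents it. This transports the data of Definition
\ref{def}, permutes the sets $\V(X,K,P,\varepsilon)$, commutes with scaling, and
precomposes $\ell_X$ with the same automorphism. So the action is by
homeomorphisms, and the embedding is equivariant.
\end{proof}

\begin{rema}\label{pants}
In \cite{Mor}, a mixed structure is encoded by a subsurface $\Sigma_0$. To
obtain it from our data, first erase the curves of weight zero having point
pieces on both sides. Then take the union of the regions with point pieces other
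than pairs of pants, and of annuli around the curves that bound none of these
regions. The definition in the arXiv version of \cite{Mor} asks in addition that
each remaining pair of pants have a boundary curve of positive weight.

This requirement must be dropped. In genus $3$, attach three flat punctured tori
to a pair of pants, with all three weights equal to $t$. As $t\to0$, these
structures converge to the one with weights zero. By Lemma \ref{injective}, the
limit has no description that meets the requirement. So the structures meeting
it do not form a closed subset of $\PP\Mix(\Sigma)$, nor therefore a compact
space.
\end{rema}

\begin{rema}
The two theorems identify $\PP\Mix(\Sigma)$ with the closure of
$\PP\Flat(\Sigma)$ in $\PP\RR^\Gamma$. The compact space of projective geodesic
currents also embeds in $\PP\RR^\Gamma$, through intersection numbers (see
\cite[\S2]{DLR}). So, as observed in \cite{Mor}, this compactification is
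equivariantly homeomorphic to that of Duchin, Leininger and Rafi.
\end{rema}

\end{document}
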